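\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\TOL}{\mathrm{TOL}}
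\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\title{Lattice-coupled particles double the rates of propagation of chaos
for McKean--Vlasov SDEs with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of $N$ interacting particles whose initial states and
Brownian motions are generated from the points of one randomly shifted
rank-1 lattice. Ben Rached, Haji-Ali, Tempone, and Wilkosz observed
numerically that this coupling doubles the strong and weak rates of
convergence to the McKean--Vlasov limit, and proved these rates for scalar
equations without noise. We prove them, up to an arbitrarily small loss,
for equations with additive noise and Gevrey coefficients of index below
$3/2$. For almost every generating vector, the strong error is
$O(N^{-1+\varepsilon})$, the bias is $O(N^{-2+\varepsilon})$, and the
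antithetic multilevel correction has variance $O(N^{-4+\varepsilon})$.
The bounds are uniform in the time step and hold in continuous time. They
are also uniform in the dimension if the noise amplitudes decay. A linear
example shows that the strong and weak exponents are sharp and that they
fail for $\varepsilon=0$. The proof reduces the errors to a single
discrepancy, indexed by two times and independent of the coefficients.
The same discrepancy yields a sparse particle method that attains a
tolerance $\TOL$ at cost $O(\TOL^{-1-\varepsilon})$ for interaction
kernels that need not be separable.
\end{abstract}

\section{Introduction}\label{sec:intro}
A McKean--Vlasov stochastic differential equation (SDE) describes a typical
member of a large interacting population. Its coefficients depend on the
law of its own solution. Such equations arise in kinetic theory, in the
synchronization of oscillators, and in models of collective behavior.

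We are concerned with $\cI=\E[g(X_1)]$, where $X_t\in\R^d$ solves
\begin{equation}\label{eq:mv}
 \dd X_t=b\bigl(X_t,\E[\varphi(X_t)]\bigr)\dd t+\Sigma\dd W_t,
 \qquad X_0=\chi(\Sigma_0Z),\qquad t\in[0,1].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $Z$ is an independent
standard Gaussian vector, and $\Sigma,\Sigma_0\in\R^{d\times d}$ may be
singular. Any finite horizon can be rescaled to $1$. The map $\varphi$
takes values in a Banach space, so \eqref{eq:mv} includes the
\textbf{kernel model}, whose drift is
\begin{equation}\label{eq:kernel}
 \beta\Bigl(X_t,\int\kappa(X_t,y)\,\mu_t(\mathrm dy)\Bigr),
 \qquad\mu_t=\operatorname{Law}(X_t).
\end{equation}

The standard approximation replaces $\mu_t$ by the empirical measure of $N$
particles. With independent noises, the strong error is of order
$N^{-1/2}$ \cite{Sznitman} and the bias is of order $N^{-1}$
\cite{BJ,CST}. Multilevel, multi-index, and multilevel Picard methods bring
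the cost of attaining a tolerance $\TOL$ down to about $\TOL^{-2}$
\cite{HT,HKN}.

Ben Rached, Haji-Ali, Tempone, and Wilkosz \cite{BHTW} proposed to give up
independence. They attach one point of a randomly shifted rank-1 lattice to
each particle and turn it into an initial state and a Brownian path by the
Brownian bridge construction. In experiments with Ornstein--Uhlenbeck and
Kuramoto models, both the bias and the variance of the particle average
decayed like $N^{-2}$ instead of $N^{-1}$. From these rates they derived
costs $\TOL^{-3}$ for a single-level estimator and $\TOL^{-2}$ for an
antithetic multilevel estimator. For additive noise they proved weak
convergence, with no rate. They proved the rates only for scalar equations
without noise, where the integration variable is one-dimensional. More
recently, Horres, Subbiah Pillai, and Tempone \cite{HPT} avoided the noise
by passing to a probability-flow equation; their bounds are conditional on
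assumptions about score estimation and about the particle error. To our
knowledge, no rate has been proved for the lattice particle system with
noise.

The closest result concerns SDEs without interaction. Ouyang, Dick, and Ye
\cite{ODY} showed that a random lattice rule integrates a function of the
terminal state with mean absolute error $O(N^{-1+\varepsilon})$, uniformly
in the time step, if the noise is additive and the data are Gevrey of index
below $3/2$. We use two of their observations. A bridge coordinate that
acts only through the drift gains a factor equal to the length of its
support, and the resulting exponent $3/2$ outweighs the Gevrey factorials.

Interaction creates three further difficulties. First, the drift felt by
the particles depends on the lattice, so a bound for a fixed integrand does
not apply. Second, the empirical measure acts at all times. At an
intermediate time $t$, the hat functions whose supports contain $t$ enter
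the state directly, and the gain just described is lost for them. Third,
the bias is a second-order quantity, and the variance of the antithetic
correction requires fourth moments of the quadrature error.

We address these points with a discrepancy $\cD_N(t,s)$. It bounds the
quadrature error at time $t$, and its response to a change of the drift at
time $s$, for all admissible drifts at once. Averaging over $(t,s)$
recovers exactly enough of the lost gain to give first order, and the
Hausdorff--Young inequality gives all moments with respect to the shift.
Treating the particle system as a pathwise function of its inputs is a
known device \cite{CDFM}, as is the use of a law of large numbers that is
uniform over drifts \cite{Holding}.

Our main results are as follows.
\begin{itemize}
\item For almost every generating vector, the lattice particle system has
strong error $O(N^{-1+\varepsilon})$ in every $L^q$ and bias
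$O(N^{-2+\varepsilon})$. The antithetic correction is
$O(N^{-2+\varepsilon})$ in every $L^q$. One vector serves all models, all
dimensions, and all dyadic time grids. See Theorem~\ref{thm:main}.
\item For a scalar linear model and every generating vector, the variance
and the bias can be as large as $cN^{-2}\log N$. See
Proposition~\ref{prop:lower}.
\item A sparse system on embedded lattices solves the kernel model at cost
$O(\TOL^{-1-\varepsilon})$. See Theorem~\ref{thm:sparse} and
Corollary~\ref{cor:cost}.
\end{itemize}
These results need more smoothness than the Monte Carlo bounds quoted
above, and they do not cover multiplicative noise.

Section~\ref{sec:setting} introduces the assumptions and the particle
systems, and Section~\ref{sec:main} states the results.
Section~\ref{sec:reg} bounds mixed derivatives for a frozen mean field.
Section~\ref{sec:disc} estimates the discrepancy, and
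Section~\ref{sec:particle} derives the particle errors from it.
Section~\ref{sec:conclusion} concludes. The appendices contain the
auxiliary proofs.

\section{Notation and preliminaries}\label{sec:setting}
We write $|\cdot|$ for the Euclidean norm, for the norm of a Banach space
$\B$, and for lengths of intervals and cardinalities of sets. Products of
normed spaces carry the sum norm unless we say otherwise, and $\|D^kf\|$ is
the operator norm of the $k$th Fr\'echet derivative. The standard normal
distribution function is $\Phi$, and $\zeta$ is the Riemann zeta function.
For a measure $\nu$ we write $\nu[F]=\int F\dd\nu$. For a finite index set
$u$ we put $\partial_u=\prod_{j\in u}\partial/\partial z_j$. Finally,
$\cM=\{1,2,4,\ldots\}$.

\subsection{Assumptions}
Fix $\tau\in[1,3/2)$. A smooth map $f$ is \textbf{$K$-Gevrey} at $x$ if
\[
 \|D^kf(x)\|\le K^k(k!)^\tau\qquad\text{for all }k\ge1.
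\]
The value $f(x)$ is not restricted, so affine maps qualify.

\begin{assumption}\label{ass:model}
The maps $b:\R^d\times\B\to\R^d$, $\varphi:\R^d\to\B$,
$\chi:\R^d\to\R^d$, and $g:\R^d\to\R$ are smooth, and $\varphi(0)=0$.
Let $\cC$ be the set of points at distance at most $1$ from the closed
convex hull of $\varphi(\R^d)$. For some $K\ge1$:
\begin{enumerate}
\item[(i)] $b$ is $K$-Gevrey on $\R^d\times\cC$, the maps $\varphi,\chi$
are $K$-Gevrey on $\R^d$, and $|b(0,0)|,|\chi(0)|\le K$;
\item[(ii)] $\|D^kg(x)\|\le K^{k+1}(k!)^\tau(1+|x|)^K$ for all $k\ge0$ and
$x\in\R^d$;
\item[(iii)] the $k$th columns of $\Sigma$ and $\Sigma_0$ have norm at most
$Kk^{-3}$.
\end{enumerate}
\end{assumption}

In a fixed dimension, (iii) always holds for some $K$. It matters only for
uniformity in $d$. The drift is Lipschitz in the state and in the
Wasserstein distance, so \eqref{eq:mv} is well posed \cite{Sznitman}.
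A constant $C$ may change between occurrences. It depends only on $K,\tau$
and on parameters named in the statement at hand, and never on the
dimension, the time step, or the number of particles.

\begin{lemma}\label{lem:kernel}
Let $\beta:\R^d\times\R^{d'}\to\R^d$ and $\kappa:\R^d\times\R^d\to\R^{d'}$
be $K_0$-Gevrey everywhere, with $K_0\ge1$ and
$|\beta(0,\kappa(0,0))|\le K_0$. There is a Banach space $\B$ of functions
on $\R^d$ for which
\[
 \varphi(y)=\kappa(\cdot,y)-\kappa(\cdot,0),\qquad
 b(x,\theta)=\beta\bigl(x,\kappa(x,0)+\theta(x)\bigr)
\]
satisfy the conditions on $b,\varphi$ in Assumption~\ref{ass:model}, with
$K$ depending only on $K_0$.
\end{lemma}
The proof is in Appendix~\ref{app:gevrey}. With this choice, the drift in
\eqref{eq:mv} is \eqref{eq:kernel}. The assumption therefore covers, with
$\tau=1$, linear models and the Kuramoto model with Gaussian or uniform
initial phases and frequencies. The frequency is treated as a second,
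constant, component of the state.

\subsection{Brownian bridge construction}
Let $\cT_{-1}=\{[0,1]\}$. For $\ell\ge0$, let $\cT_\ell$ consist of the
half-open intervals $[k2^{-\ell},(k+1)2^{-\ell})$, $0\le k<2^\ell$, and put
$\cT=\bigcup_{\ell\ge-1}\cT_\ell$. Any two members of $\cT$ are nested or
disjoint, and only $[0,1]$ contains the point $1$. For $I\ne[0,1]$, let
$\vartheta_I$ be the hat function that vanishes outside $I$ and has height
$|I|^{1/2}/2$ at the midpoint of $I$.

The inputs are indexed by $j=(I_j,r_j)\in\cJ:=\cT\times\N$. Let $\gamma$ be
the product standard Gaussian measure on $\R^\cJ$. For $1\le k\le d$, set
\[
 Z^{(k)}(z)=z_{([0,1],2k-1)},\qquad
 W^{(k)}_t(z)=t\,z_{([0,1],2k)}
 +\sum_{\ell\ge0}\sum_{I\in\cT_\ell}\vartheta_I(t)z_{(I,k)}.
\]
Under $\gamma$, the pair $(Z,W)$ has the law required in \eqref{eq:mv}.

For $m\in\cM$, let $h=1/m$ and $t_i=ih$. The vector
\[
 \xi(z):=\bigl(\Sigma_0Z(z),(\Sigma W_{t_i}(z))_{i=0}^m\bigr)
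 =\sum_{j\in\cJ_m}z_j\xi_j
\]
depends on a finite set $\cJ_m$ of inputs. For $j\in\cJ_m$, the set
$I_j\cap[0,1)$ is a union of cells $[t_i,t_{i+1})$. Write
$\xi_j=(\xi_j^0,(\xi_j(t_i))_i)$ and use the norm
$\|(x,w)\|=|x|+\max_i|w_i|$. Assumption~\ref{ass:model}(iii) gives
\begin{equation}\label{eq:xi}
 |\xi_j^0|+|\xi_j(t_i)|\le8K\,r_j^{-3}|I_j|^{1/2}\one_{I_j}(t_i).
\end{equation}
Put $G(z)=\exp(\|\xi(z)\|/(8K))$. Since $\sum_kk^{-3}/8<1$, H\"older's
inequality gives
\begin{equation}\label{eq:G}
 \gamma[G]\le\E\exp\Bigl(|Z^{(1)}|+\sup_{t\le1}|W^{(1)}_t|\Bigr)<\infty.
\end{equation}

\subsection{Lattice particle systems}
As in \cite{HN}, a generating vector $a=(a_j)_{j\in\cJ}$ consists of odd
$2$-adic integers $a_j=1+\sum_{k\ge1}a_{jk}2^k$. For $N\in\cM$, only the
residues $a_j\bmod N$ are used. A \emph{random} generating vector has
independent fair bits $a_{jk}$. Let $\Delta$ be uniform on $[0,1)^\cJ$ and
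independent of $a$. With braces denoting fractional parts, define
\[
 z^n_j=\Phi^{-1}\bigl(\{na_j/N+\Delta_j\}\bigr),\qquad
 \nu_N=\frac1N\sum_{n=0}^{N-1}\delta_{z^n}.
\]
For fixed $a$, each $z^n$ has law $\gamma$. Thus every particle will be
driven by a true Brownian motion.

For a field $\theta=(\theta_0,\ldots,\theta_{m-1})\in\B^m$, the
\textbf{frozen Euler scheme} $X_i=X_i(z;\theta)$ is
\begin{equation}\label{eq:frozen}
 X_0=\chi(\Sigma_0Z(z)),\qquad
 X_{i+1}=X_i+hb(X_i,\theta_i)+\Sigma\bigl(W_{t_{i+1}}(z)-W_{t_i}(z)\bigr).
\end{equation}
Define functions of $z$ by
\begin{equation}\label{eq:F}
 F_i(\theta)=\varphi(X_i(\cdot\,;\theta))\quad(0\le i<m),\qquad
 F_m(\theta)=g(X_m(\cdot\,;\theta)).
\end{equation}
Since $F_i(\theta)$ involves only $\theta_0,\ldots,\theta_{i-1}$, the
equations
\[
 \bar\theta_i=\gamma[F_i(\bar\theta)],\qquad
 \theta^N_i=\nu_N[F_i(\theta^N)],\qquad0\le i<m,
\]
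are explicit recursions. The \textbf{lattice particle system} consists of
the paths $X^n_i=X_i(z^n;\theta^N)$. Up to the labeling of the inputs, it
is the system of \cite{BHTW}. We compare it with the paths
$\bar X^n_i=X_i(z^n;\bar\theta)$, which follow the Euler scheme for
\eqref{eq:mv} with the same inputs. Set
\[
 U_{N,m}(\Delta)=\nu_N[F_m(\theta^N)]=\frac1N\sum_ng(X^n_m),\qquad
 \cI_m=\gamma[F_m(\bar\theta)].
\]
The value $m=\infty$ refers to continuous time. In that case the particles
solve their integral equations pathwise, $\cI_\infty=\cI$, and maxima over
$i$ become suprema over $t\in[0,1]$.

\subsection{Sparse lattice particle systems}
Fix $N_0\in\cM$. Put $N_k=2^kN_0$, $\nu^{(k)}=\nu_{N_k}$, and
$\nu^{(-1)}=0$, with the same $a$ and $\Delta$ for all $k$. These lattices
are nested. For $L\ge0$, define
\begin{equation}\label{eq:sparse}
 \theta^{(L)}_i=\sum_{k=0}^L\bigl(\nu^{(k)}-\nu^{(k-1)}\bigr)
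 \bigl[F_i(\theta^{(L-k)})\bigr],\qquad0\le i<m,
\end{equation}
and let $S_{L,m}$ be the same expression with $i=m$. This is again explicit
in $i$. Many particles feel a cheap field, and few particles feel an
accurate one. Telescoping sums of this kind are used with independent
samples in multilevel Picard methods \cite{HKN}.

\section{Main results}\label{sec:main}
\subsection{Particle error}
In this subsection, $a$ is fixed and all expectations are over $\Delta$.

\begin{theorem}\label{thm:main}
There is a set $\mathcal A$ of generating vectors, of probability one, with
the following property. For $a\in\mathcal A$, $K\ge1$, $\tau\in[1,3/2)$,
$\varepsilon>0$, and $q\in[1,\infty)$, there is a constant
$C=C(a,K,\tau,\varepsilon,q)$ such that, for every model satisfying
Assumption~\ref{ass:model}, every $N\in\cM$, and every
$m\in\cM\cup\{\infty\}$,
\begin{align}
 \Bigl\|\max_{n,i}|X^n_i-\bar X^n_i|\Bigr\|_{L^q}
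 +\|U_{N,m}-\cI_m\|_{L^q}&\le CN^{-1+\varepsilon},\label{eq:strong}\\
 \bigl|\E[U_{N,m}]-\cI_m\bigr|&\le CN^{-2+\varepsilon},\label{eq:weak}
\end{align}
and, if $N\ge2$,
\begin{equation}\label{eq:anti}
 \Bigl\|U_{N,m}(\Delta)-\tfrac12U_{N/2,m}(\Delta)
 -\tfrac12U_{N/2,m}(\{\Delta+a/N\})\Bigr\|_{L^q}\le CN^{-2+\varepsilon}.
\end{equation}
\end{theorem}

\begin{remark}
Replacing $\Delta$ by $\{\Delta+a/N\}$ permutes the particles cyclically,
so they all have the same law. Hence \eqref{eq:weak} is also the weak error
of each single particle. The two smaller systems in \eqref{eq:anti} are
obtained by letting the even and the odd particles interact separately.
\end{remark}

\begin{proposition}\label{prop:lower}
Consider $\mathrm dX_t=\E[X_t]\dd t+\mathrm dW_t$ with $d=1$ and $X_0=0$.
Let $a$ be any generating vector, $N\ge4$, and $2\le m\le\infty$. Put
$v_N=\Phi^{-1}(1/N)^2/(12N^2)$, so that $v_N\sim(\log N)/(6N^2)$. Then the
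mean square distance between $X^n$ and $\bar X^n$ at time $1$ is at least
$v_N/16$, and
\[
 \operatorname{Var}(U_{N,m})\ge v_N\ \text{ for }g(x)=x,\qquad
 \E[U_{N,m}]-\cI_m\ge v_N/2\ \text{ for }g(x)=x^2.
\]
\end{proposition}
Thus \eqref{eq:strong} and \eqref{eq:weak} are false for $\varepsilon=0$.
The proof is in Appendix~\ref{app:lower}.

\subsection{Total error and cost}
In the kernel model, we assign unit cost to an evaluation of
$\beta,\kappa,\chi,g$, or $\Phi^{-1}$ in each component, to a
multiplication by $\Sigma$ or $\Sigma_0$, and to a vector operation.

\begin{theorem}\label{thm:sparse}
For $K\ge1$, $\tau\in[1,3/2)$, and $\varepsilon,\delta\in(0,1)$, there are
$N_0\in\cM$ and $C$ such that the following holds with probability at least
$1-\delta$ over $(a,\Delta)$. For every model satisfying
Assumption~\ref{ass:model}, every $L\ge0$, and every $m\in\cM$,
\[
 |S_{L,m}-\cI_m|\le C\,2^{-L(1-\varepsilon)}.
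\]
In the kernel model, computing $S_{L,m}$ costs at most $C(L+1)2^Lm$.
\end{theorem}

The time discretization error has an expansion of Talay--Tubaro type
\cite{TT}. We prove the version we need in Appendix~\ref{app:euler}.

\begin{proposition}\label{prop:euler}
Under Assumption~\ref{ass:model}, for every integer $R\ge0$ there are
numbers $c_1,\ldots,c_R$ such that
$|\cI_m-\cI-\sum_{k=1}^Rc_km^{-k}|\le C(K,\tau,R)\,m^{-R-1}$ for all
$m\in\cM$.
\end{proposition}

\begin{corollary}\label{cor:cost}
Fix $K,\tau$ and $\varepsilon,\delta\in(0,1)$. With probability at least
$1-\delta$, for every kernel model satisfying Assumption~\ref{ass:model}
and every $\TOL\in(0,1)$, a linear combination of the $S_{L,m}$
approximates $\cI$ within $\TOL$ at cost at most $C\,\TOL^{-1-\varepsilon}$.
The constant does not depend on the dimension.
\end{corollary}
\begin{proof}
Choose $\alpha_0,\ldots,\alpha_R$ with $\sum_j\alpha_j=1$ and
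$\sum_j\alpha_j2^{-jk}=0$ for $1\le k\le R$. Apply Theorem~\ref{thm:sparse}
with a parameter $\varepsilon'$. Then $\sum_j\alpha_jS_{L,2^jm}$ has error
at most $C(2^{-L(1-\varepsilon')}+m^{-R-1})$ and cost at most
$C(L+1)2^Lm$. It suffices to choose $\varepsilon'$ and $R$ with
$1/(1-\varepsilon')+1/(R+1)<1+\varepsilon$.
\end{proof}

\section{Regularity of the frozen Euler scheme}\label{sec:reg}
Assumption~\ref{ass:model} is in force from now on. For a sequence
$(e_l)_{l<m}$, put $\|e\|_p=(h\sum_{l<m}|e_l|^p)^{1/p}$. We often use the
discrete Gronwall inequality in the form
\begin{equation}\label{eq:gronwall}
 0\le x_i\le y_i+Ch\sum_{l<i}x_l\ \text{ for all }i
 \quad\Longrightarrow\quad x_i\le y_i+Ce^Ch\sum_{l<i}y_l.
\end{equation}

\subsection{Stability}
\begin{lemma}\label{lem:stab}
For $\theta\in\cC^m$ and $e\in\B^m$, we have
\[
 |X_i(z;\theta)|\le C(1+\|\theta\|_1+\|\xi(z)\|),\qquad
 |D_\theta X_i[e]|\le Ch\sum_{l<i}|e_l|,\qquad
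 |D^2_\theta X_i[e,e]|\le C\|e\|_2^2.
\]
Moreover, $\bar\theta,\theta^N\in\cC^m$ and $\max_i|\bar\theta_i|\le C$.
\end{lemma}
\begin{proof}
The set $\cC$ is convex and contains $0$, so
$|b(x,\theta_l)|\le K(1+|x|+|\theta_l|)$. This and \eqref{eq:gronwall} give
the first bound. The derivatives $\dot X_i=D_\theta X_i[e]$ and
$\ddot X_i=D^2_\theta X_i[e,e]$ vanish for $i=0$ and satisfy
\[
 \dot X_{i+1}=\dot X_i+hDb[(\dot X_i,e_i)],\qquad
 \ddot X_{i+1}=\ddot X_i+hD_xb[\ddot X_i]
 +hD^2b[(\dot X_i,e_i),(\dot X_i,e_i)].
\]
The next two bounds follow from \eqref{eq:gronwall} and
$\|e\|_1\le\|e\|_2$. The entries of $\bar\theta$ and $\theta^N$ are
averages of values of $\varphi$. Finally, \eqref{eq:G} gives
$|\bar\theta_i|\le K\gamma[|X_i|]\le C(1+h\sum_{l<i}|\bar\theta_l|)$.
\end{proof}

\subsection{Mixed derivatives with two marked times}
Let $u\subset\cJ$ be finite and nonempty. Its \textbf{leaves} are the
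intervals in $\{I_j:j\in u\}$ that are minimal under inclusion. They are
pairwise disjoint. Denote the set of leaves by $L(u)$ and put
$n_u=|L(u)|$. Set
\[
 \eta=\frac{3/2-\tau}3,\qquad
 c_u=\prod_{j\in u}r_j^{-3/2}\prod_{\substack{j\in u\\I_j\notin L(u)}}|I_j|^\eta.
\]
For every $t\in[0,1]$, we have
$\sum_{I\ni t}|I|^\eta\le C_\eta:=1+(1-2^{-\eta})^{-1}$. Given $A\ge1$ and
$t,s\in[0,1]$, define
\begin{equation}\label{eq:omega}
 \omega_u(t,s)=A^{|u|}c_u\,(n_u!)^\tau\prod_{I\in L(u)}|I|^{1/2}
 \prod_{\substack{I\in L(u)\\t\notin I,\ s\notin I}}|I|.
\end{equation}
Thus each leaf gains a factor $|I|$ unless it contains one of the two
marked times.

\begin{theorem}\label{thm:deriv}
There is an integer $A=A(K,\tau)$ with the following property. Let
$f:\R^d\to\R$ be smooth, with $\|D^kf(x)\|\le H(x)K^k(k!)^\tau$ for
$k\ge1$. Let $\theta\in\cC^m$, $0\le i\le m$, and
$\varnothing\ne u\subseteq\cJ_m$, and write $X_i=X_i(z;\theta)$. Then
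\begin{align}
 |\partial_uf(X_i)|&\le H(X_i)\,\omega_u(t_i,1),\label{eq:d1}\\
 \bigl|\partial_uD_{\theta_l}\bigl(f(X_i)\bigr)[e]\bigr|
 &\le h|e|\,H(X_i)\,\omega_u(t_i,t_l),\qquad l<i,\quad e\in\B.\label{eq:d2}
\end{align}
\end{theorem}

The proof uses two standard facts about Gevrey maps; see \cite{HSS} for
more general versions. Short proofs are given in Appendix~\ref{app:gevrey}.

\begin{lemma}\label{lem:gevrey}
\begin{enumerate}
\item[(i)] If $f_0$ is $K_2$-Gevrey at $x$ and
$\|D^kf(f_0(x))\|\le HK_1^k(k!)^\tau$ for $k\ge1$, then
$\|D^k(f\circ f_0)(x)\|\le H((1+K_1)K_2)^k(k!)^\tau$ for $k\ge1$.
\item[(ii)] Let $Y(\pi)$ be a smooth solution of $Y=\Gamma(Y,\pi)$. Suppose
that at $(Y(\pi_*),\pi_*)$ the map $\Gamma$ is $K_1$-Gevrey and
$\|(\Id-D_Y\Gamma)^{-1}\|\le K_2$, with $K_1,K_2\ge1$. Then
$\pi\mapsto(Y(\pi),\pi)$ is $16K_1^3K_2^2$-Gevrey at $\pi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
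We prove \eqref{eq:d2} for $e\ne0$. For \eqref{eq:d1}, replace $t_l$ by $1$
and omit the index $0$ below.

\textbf{An extended scheme.}
Consider parameters $\pi=(x,w,v)$ with $x\in\R^d$, $w\in(\R^d)^{m+1}$, and
$v\in(\R^d\times\B)^m$, normed by $\|\pi\|=\|(x,w)\|+\|v\|_1$. Define
$Y=Y(\pi)$ by
\begin{equation}\label{eq:extended}
 Y_{i'}=\chi(x)+h\sum_{l'<i'}\Bigl(b(Y_{l'}+w_{l'},\theta_{l'})
 +Db(Y_{l'}+w_{l'},\theta_{l'})[v_{l'}]\Bigr),\qquad0\le i'\le m,
\end{equation}
and put $\widetilde F(\pi)=f(Y_i+w_i)$. At $\pi_*=(\xi(z),0)$, we have
$Y_{i'}+w_{i'}=X_{i'}$.

Write \eqref{eq:extended} as $Y=\Gamma(Y,\pi)$, with the maximum norm for
$Y$. The map $\Gamma$ is affine in $v$, and $v=0$ at $\pi_*$. Hence at
$(Y(\pi_*),\pi_*)$,
\[
 \|D^k\Gamma\|\le(k+2)K^k(k!)^\tau\le(3K)^k(k!)^\tau.
\]
By \eqref{eq:gronwall}, $\|(\Id-D_Y\Gamma)^{-1}\|\le C$ at this point.
Lemma~\ref{lem:gevrey} gives
\begin{equation}\label{eq:Ftilde}
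 \|D^k\widetilde F(\pi_*)\|\le H(X_i)\,C^k(k!)^\tau,\qquad k\ge1.
\end{equation}

\textbf{Moving the leaves into the integrable parameter.}
For each leaf $I$, choose one $j\in u$ with $I_j=I$. Let $u_1$ be the set
of chosen indices, so $|u_1|=n:=n_u$. Let $u_2\subseteq u_1$ consist of
those $j$ for which $I_j$ contains neither $t_i$ nor $t_l$. For $j\in u_2$
we have $I_j\ne[0,1]$, so $\xi_j^0=0$, and also $\xi_j(t_i)=0$. Define
\[
 \pi_j=\begin{cases}
 \bigl(0,0,((\xi_j(t_{l'}),0))_{l'<m}\bigr),&j\in u_2,\\
 (\xi_j,0),&j\in u\setminus u_2.
 \end{cases}
\]
Let $\pi_0=(0,0,v)$, where $v_l=(0,e)$ and the other entries vanish. We
claim that
\begin{equation}\label{eq:identity}
 \partial_uD_{\theta_l}\bigl(f(X_i)\bigr)[e]
 =D^{|u|+1}\widetilde F(\pi_*)\bigl[(\pi_j)_{j\in u\cup\{0\}}\bigr].
\end{equation}

Introduce real variables $\sigma_j$, $j\in u\cup\{0\}$. Run
\eqref{eq:frozen} with $z_j+\sigma_j$ in place of $z_j$ for $j\in u$, and
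with $\theta_l+\sigma_0e$ in place of $\theta_l$. Run \eqref{eq:extended}
at $\pi_*+\sum_j\sigma_j\pi_j$. Call two smooth functions of $\sigma$
congruent if their difference is $\sum_j\sigma_j^2R_j(\sigma)$ with smooth
$R_j$. Composition with a smooth map preserves congruence.

Write the first recursion in terms of the state minus the noise. At each
step, at most one variable $\sigma_j$ with $j\in u_2\cup\{0\}$ appears
explicitly in the argument of $b$. This is because the intervals $I_j$,
$j\in u_2$, are disjoint and miss $t_l$. The corresponding summand of
\eqref{eq:extended} is the first-order Taylor polynomial in that variable.
By induction over the steps, the two recursions give congruent values of
$Y_{i'}$. Since $\xi_j(t_i)=0$ for $j\in u_2$, the two outputs are
congruent as well. Congruent functions have the same derivative
$\prod_j\partial_{\sigma_j}$ at $\sigma=0$, which proves
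\eqref{eq:identity}.

\textbf{Polarization.}
Let $B$ be a symmetric $k$-linear form, let $\epsilon_j$ be independent
random signs, and let $\rho_j>0$. With $\pi_\epsilon=\sum_j\epsilon_j\rho_j\pi_j$,
\begin{equation}\label{eq:polar}
 k!\,\Bigl(\prod_j\rho_j\Bigr)B[(\pi_j)_j]
 =\E\Bigl[\Bigl(\prod_j\epsilon_j\Bigr)B[\pi_\epsilon,\ldots,\pi_\epsilon]\Bigr].
\end{equation}
As in \cite{BCDM}, we choose radii adapted to the supports. Set
$\rho_0^{-1}=h|e|$ and
\[
 \rho_j^{-1}=\begin{cases}
 n\,r_j^{-3}|I_j|^{3/2},&j\in u_2,\\
 n\,r_j^{-3}|I_j|^{1/2},&j\in u_1\setminus u_2,\\
 r_j^{-2+\eta}|I_j|^{1/2-\eta},&j\in u\setminus u_1.
 \end{cases}
\]
Then $\rho_0\|\pi_0\|=1$, and \eqref{eq:xi} gives $\rho_j\|\pi_j\|\le8K/n$
for $j\in u_1$. At each grid time $t$,
\[
 \sum_{j\in u\setminus u_1}\rho_j\bigl(|\xi_j^0|+|\xi_j(t)|\bigr)
 \le8K\sum_{r\ge1}r^{-1-\eta}\sum_{I\ni t}|I|^\eta\le C.
\]
Hence $\|\pi_\epsilon\|\le C$. By \eqref{eq:Ftilde}--\eqref{eq:polar}, the
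left side of \eqref{eq:d2} is at most
\begin{equation}\label{eq:prebound}
 h|e|\,H(X_i)\,C^{|u|}\bigl((|u|+1)!\bigr)^{\tau-1}\prod_{j\in u}\rho_j^{-1}.
\end{equation}

We have $n^n\le e^nn!$ and $(|u|+1)!\le4^{|u|}n!\,(|u|-n)!$. The numbers
$\alpha_j=(|I_j|/r_j)^{1+\eta}$ are summable over $\cJ$, so the multinomial
theorem gives $(|u|-n)!\prod_{j\in u\setminus u_1}\alpha_j\le C^{|u|}$.
Finally, $\eta+(1+\eta)(\tau-1)\le1/2-\eta$, and therefore
\[
 \alpha_j^{1-\tau}\rho_j^{-1}\le r_j^{-3/2}|I_j|^\eta,\qquad j\in u\setminus u_1.
\]
Inserting these bounds in \eqref{eq:prebound} proves \eqref{eq:d2}.
\end{proof}

\section{Lattice discrepancy}\label{sec:disc}
\subsection{Finite-dimensional projections}
For finite nonempty $u\subset\cJ$ and $y\in\R^u$, define
\[
 \delta_u(y)=\frac1N\sum_{n=0}^{N-1}\prod_{j\in u}
 \bigl(\Phi(y_j)-\one\{z^n_j\le y_j\}\bigr),\qquad
 \mathsf D_u=\int_{\R^u}|\delta_u(y)|\prod_{j\in u}e^{|y_j|}\dd y.
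\]
The next lemma is a Koksma--Hlawka inequality. It rests on the same
integral representation as the spaces of \cite{NK}.

\begin{lemma}\label{lem:KH}
Let $F:\R^{\cJ_m}\to\R$ be smooth, with $|\partial_uF|\le k_uG$ for all
$u\subseteq\cJ_m$. Then
$|(\nu_N-\gamma)[F]|\le C\sum_{\varnothing\ne u\subseteq\cJ_m}k_u\mathsf D_u$.
\end{lemma}
\begin{proof}
In one variable,
$f(z)=\int f\dd\Phi+\int f'(y)(\Phi(y)-\one\{z\le y\})\dd y$.
Apply this in every coordinate and average over the lattice. With
$\gamma_{-u}$ denoting integration in the coordinates outside $u$, we get
\[
 (\nu_N-\gamma)[F]=\sum_{u\ne\varnothing}\int_{\R^u}
 \gamma_{-u}[\partial_uF](y)\,\delta_u(y)\dd y.
\]
By \eqref{eq:xi}, $\|\xi_j\|\le8K$. Since $G$ is convex, Jensen's
inequality gives
$\gamma_{-u}[G](y)\le\gamma_{-u}[G](0)\prod_{j\in u}e^{|y_j|}
\le\gamma[G]\prod_{j\in u}e^{|y_j|}$. Now use \eqref{eq:G}.
\end{proof}

\begin{lemma}\label{lem:HY}
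Let $q\ge2$, $p=q/(q-1)$, and $\rho\ge p$. For a random generating vector,
\[
 \Bigl(\E_a\|\mathsf D_u\|_{L^q(\Delta)}^\rho\Bigr)^{1/\rho}
 \le C_q^{|u|}N^{-1/\rho}.
\]
\end{lemma}
\begin{proof}
Put $\alpha=(p+1)/2>1$. The function
$x\mapsto\Phi(y)-\one\{x\le\Phi(y)\}$ on $[0,1)$ has mean zero. Its Fourier
coefficient at $k\ne0$ has modulus
\[
 \frac{|\sin(\pi k\Phi(y))|}{\pi|k|}\le\min\{\Phi(-|y|),|k|^{-1}\}
 \le\Phi(-|y|)^{1/(2q)}|k|^{-\alpha/p}.
\]
Regard $\delta_u(y)$ as a function of $(\Delta_j)_{j\in u}$. Averaging over
the lattice retains exactly the frequencies $\bm k\in(\Z\setminus\{0\})^u$
with $\bm k\cdot a\equiv0\pmod N$. The Hausdorff--Young inequality gives
\[
 \|\delta_u(y)\|_{L^q(\Delta)}\le S^{1/p}\prod_{j\in u}\Phi(-|y_j|)^{1/(2q)},
 \qquad S:=\sum_{\substack{\bm k\in(\Z\setminus\{0\})^u\\\bm k\cdot a\equiv0}}
 \ \prod_{j\in u}|k_j|^{-\alpha}.
\]
Since $\int\Phi(-|y|)^{1/(2q)}e^{|y|}\dd y<\infty$, Minkowski's inequality
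yields $\|\mathsf D_u\|_{L^q(\Delta)}\le C_q^{|u|}S^{1/p}$.

Clearly $S\le S_*:=(2\zeta(\alpha))^{|u|}$. Fix $j\in u$ and condition on
the other components of $a$. The congruence $\bm k\cdot a\equiv0$ has at
most $\gcd(k_j,N)$ solutions $a_j$ modulo $N$. It therefore holds with
probability at most $2\gcd(k_j,N)/N$. Since $N$ is a power of two,
\[
 \sum_{k\ne0}\gcd(k,N)|k|^{-\alpha}
 \le2\zeta(\alpha)\sum_{\ell\ge0}2^{\ell(1-\alpha)}.
\]
Thus $\E_aS\le C_qS_*/N$, and
$\E_aS^{\rho/p}\le S_*^{\rho/p-1}\E_aS\le C_qS_*^{\rho/p}/N$.
\end{proof}

\subsection{The two-time discrepancy}
Summing over all finite nonempty $u\subset\cJ$, define
\begin{equation}\label{eq:disc}
 \cD_N(t,s)=\sum_u\omega_u(t,s)\mathsf D_u,\qquad
 \cE_N=\|\cD_N\|_{L^2([0,1]^2)},\qquad
 \cE_N^*=\sup_{t,s\in[0,1]}\cD_N(t,s).
\end{equation}
These quantities depend only on $N,a,\Delta,A,\tau$.

\begin{theorem}\label{thm:disc}
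Let $A\ge1$, $\tau\in[1,3/2)$, $q\ge2$, and $p=q/(q-1)$. There is a
constant $C=C(A,\tau,q)$ such that, for all $N\in\cM$,
\[
 \Bigl(\E_a\|\cE_N\|_{L^q(\Delta)}^p\Bigr)^{1/p}\le CN^{-1+1/q},\qquad
 \E_{a,\Delta}[\cE_N^*]\le CN^{-1/4}.
\]
\end{theorem}
\begin{proof}
\textbf{Separating the marked leaves.}
For $I,I'\in\cT$, put
\[
 \Xi_{I,I'}=\sum_uA^{|u|}c_u(n_u!)^\tau\,\mathsf D_u
 \prod_{I''\in L(u)\setminus\{I,I'\}}|I''|^{3/2}.
\]
Given $u,t,s$, let $I$ be the leaf containing $t$, or $[0,1]$ if there is
none. Let $I'$ be the leaf containing $s$ if it exists and differs from
$I$, and $[0,1]$ otherwise. The two products in \eqref{eq:omega} then equal
$|I|^{1/2}|I'|^{1/2}\prod_{I''\in L(u)\setminus\{I,I'\}}|I''|^{3/2}$. Hence
\begin{equation}\label{eq:branch}
 \cD_N(t,s)\le\sum_{I\ni t}\sum_{I'\ni s}|I|^{1/2}|I'|^{1/2}\,\Xi_{I,I'}.
\end{equation}

\textbf{Summability.}
We show that, for every $A'\ge1$,
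\begin{equation}\label{eq:summable}
 \sup_{I,I'}\sum_u(A')^{|u|}c_u(n_u!)^\tau
 \prod_{I''\in L(u)\setminus\{I,I'\}}|I''|^{3/2}<\infty.
\end{equation}
Fix a set $L$ of $n$ leaves. If $L(u)=L$, every $I_j$ with $j\in u$
contains a member of $L$. Using $1+x\le e^x$ for each admissible index, we
obtain
\[
 \sum_{u:\,L(u)=L}(A')^{|u|}c_u\le\exp\bigl(A'\zeta(3/2)(1+C_\eta)\,n\bigr).
\]
The set $L'=L\setminus\{I,I'\}$ determines $L$ up to four choices, and
$n\le|L'|+2$. As in \cite{ODY}, choose $\varrho\in(2/3,1/\tau)$. Then
$\varrho<1$ and $Q:=\sum_{I''\in\cT}|I''|^{3\varrho/2}<\infty$, so
\[
 \sum_{|L'|=k}\prod_{I''\in L'}|I''|^{3/2}
 \le\Bigl(\sum_{|L'|=k}\prod_{I''\in L'}|I''|^{3\varrho/2}\Bigr)^{1/\varrho}
 \le\Bigl(\frac{Q^k}{k!}\Bigr)^{1/\varrho}.
\]
The sum in \eqref{eq:summable} is therefore at most
$\sum_{k\ge0}C^{k+1}(k!)^{\tau-1/\varrho}$, which is finite. Combining
\eqref{eq:summable}, Lemma~\ref{lem:HY}, and Minkowski's inequality gives
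\begin{equation}\label{eq:Xi}
 \sup_{I,I'}\Bigl(\E_a\|\Xi_{I,I'}\|_{L^q(\Delta)}^\rho\Bigr)^{1/\rho}
 \le CN^{-1/\rho},\qquad\rho\ge p.
\end{equation}

\textbf{Averaging over time.}
The family $\cT_\ell$ consists of $1/\lambda_\ell$ disjoint intervals of
length $\lambda_\ell=\min\{1,2^{-\ell}\}$. Take the $L^2([0,1]^2)$ norm in
\eqref{eq:branch}, one pair of levels at a time:
\[
 \cE_N\le\sum_{\ell,\ell'\ge-1}\lambda_\ell\lambda_{\ell'}
 \Bigl(\sum_{I\in\cT_\ell,\,I'\in\cT_{\ell'}}\Xi_{I,I'}^2\Bigr)^{1/2}.
\]
Since $p\le2\le q$, Minkowski's inequality and $\ell^p\subseteq\ell^2$ give
\[
 \|\cE_N\|_{L^q(\Delta)}\le\sum_{\ell,\ell'}\lambda_\ell\lambda_{\ell'}
 \Bigl(\sum_{I\in\cT_\ell,\,I'\in\cT_{\ell'}}
 \|\Xi_{I,I'}\|_{L^q(\Delta)}^p\Bigr)^{1/p}.
\]
By \eqref{eq:Xi} with $\rho=p$, the $L^p(a)$ norm of the right side is at
most $CN^{-1/p}\sum_{\ell,\ell'}(\lambda_\ell\lambda_{\ell'})^{1-1/p}$.
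The series converges because $p>1$. This proves the first bound.

For the second, \eqref{eq:branch} gives
\[
 \cE_N^*\le\sum_{\ell,\ell'}(\lambda_\ell\lambda_{\ell'})^{1/2}
 \Bigl(\sum_{I\in\cT_\ell,\,I'\in\cT_{\ell'}}\Xi_{I,I'}^4\Bigr)^{1/4}.
\]
By \eqref{eq:Xi} with $q=\rho=4$, the expectation is at most
$CN^{-1/4}\sum_{\ell,\ell'}(\lambda_\ell\lambda_{\ell'})^{1/4}$.
\end{proof}

\section{Particle error}\label{sec:particle}
Take $A$ from Theorem~\ref{thm:deriv}. For $m\in\cM$ and $0\le i,l\le m$,
put
\[
 \cD_{il}=\sum_{\varnothing\ne u\subseteq\cJ_m}\omega_u(t_i,t_l)\mathsf D_u\le\cE_N^*.
\]
For $u\subseteq\cJ_m$, the function $\omega_u$ is constant on products of
grid cells. It is symmetric, and $\omega_u(t,1)\le\omega_u(t,s)$ for all
$s$. Consequently,
\begin{equation}\label{eq:grid}
 \cD_{mm}^2\le h\sum_{i<m}\cD_{im}^2=h\sum_{l<m}\cD_{ml}^2
 \le h^2\sum_{i,l<m}\cD_{il}^2\le\cE_N^2.
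\end{equation}

\subsection{A pathwise expansion}
Recall $F_i$ from \eqref{eq:F}, and define linear maps on $\B^m$ by
$\Lambda_ie=\gamma[D_\theta F_i(\bar\theta)[e]]$.

\begin{lemma}\label{lem:quad}
Let $\theta,\theta'\in\cC^m$ and $e=\theta'-\theta$. Put $P_i=1$ for $i<m$
and $P_m=(1+\|\theta\|_1+\|\theta'\|_1)^K$. For $0\le i\le m$,
\begin{align}
 |(\nu_N-\gamma)[F_i(\theta')]|&\le CP_i\,\cD_{im},\label{eq:q1}\\
 |(\nu_N-\gamma)[F_i(\theta')-F_i(\theta)]|
 &\le CP_i\,h\sum_{l<i}\cD_{il}|e_l|,\label{eq:q2}\\
 |\gamma[F_i(\theta')-F_i(\theta)]|&\le CP_i\,h\sum_{l<i}|e_l|.\label{eq:q3}
\end{align}
If $\theta=\bar\theta$, then also
\begin{equation}\label{eq:q4}
 |\gamma[F_i(\theta')-F_i(\bar\theta)]-\Lambda_ie|\le CP_i\|e\|_2^2.
\end{equation}
Moreover, $|\Lambda_ie|\le Ch\sum_{l<i}|e_l|$ for all $e\in\B^m$.
\end{lemma}
\begin{proof}
The segment from $\theta$ to $\theta'$ lies in $\cC^m$. For $i<m$, apply
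Theorem~\ref{thm:deriv} with $H=1$ to $\varphi$ composed with a linear
functional of norm one. For $i=m$, apply it to $g$ with $H(x)=K(1+|x|)^K$.
In both cases $H(X_i)\le CP_iG$ on the segment, by Lemma~\ref{lem:stab}.
Now Lemma~\ref{lem:KH} and \eqref{eq:d1} give \eqref{eq:q1}. Writing
\[
 F_i(\theta')-F_i(\theta)=\int_0^1\sum_{l<i}
 D_{\theta_l}F_i(\theta+\sigma e)[e_l]\dd\sigma
\]
and using \eqref{eq:d2} gives \eqref{eq:q2}. The remaining bounds follow
from Taylor's formula, Lemma~\ref{lem:stab}, and \eqref{eq:G}.
\end{proof}

The bounds hold for all fields simultaneously, so we may insert fields that
depend on the lattice.

\begin{proposition}\label{prop:expansion}
For $m\in\cM$, there is a function $\Psi_m\in L^1(\gamma)$, independent of
$N,a,\Delta$, such that almost surely
\begin{align*}
 \max_{n,i}|X^n_i-\bar X^n_i|&\le C\cE_N,\\
 |U_{N,m}-\cI_m|&\le C\cE_N(1+\cE_N)^K,\\
 |U_{N,m}-\cI_m-(\nu_N-\gamma)[\Psi_m]|&\le C\cE_N^2(1+\cE_N)^K.
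\end{align*}
\end{proposition}
\begin{proof}
Let $e=\theta^N-\bar\theta$, and put $e_m=U_{N,m}-\cI_m$. For $0\le i\le m$,
\begin{equation}\label{eq:error}
 e_i=(\nu_N-\gamma)[F_i(\theta^N)]+\gamma[F_i(\theta^N)-F_i(\bar\theta)].
\end{equation}
By \eqref{eq:q1} and \eqref{eq:q3},
$|e_i|\le CP_i(\cD_{im}+h\sum_{l<i}|e_l|)$. For $i<m$,
\eqref{eq:gronwall} and \eqref{eq:grid} give $\|e\|_2\le C\cE_N$. The first
assertion now follows from Lemma~\ref{lem:stab}. Also
$P_m\le C(1+\cE_N)^K$, and the case $i=m$ gives the second assertion.

Next, rewrite \eqref{eq:error} as
\[
 e_i=(\nu_N-\gamma)[F_i(\bar\theta)]+\Lambda_ie+R_i.
\]
By \eqref{eq:q2}, \eqref{eq:q4}, and the Cauchy--Schwarz inequality,
\[
 |R_i|\le CP_i\Bigl(\|e\|_2^2+\|e\|_2\Bigl(h\sum_{l<m}\cD_{il}^2\Bigr)^{1/2}\Bigr).
\]
By \eqref{eq:grid}, $R=(R_i)_{i<m}$ satisfies $\|R\|_1\le C\cE_N^2$, and
$|R_m|\le C\cE_N^2(1+\cE_N)^K$. The operator $\Lambda=(\Lambda_i)_{i<m}$ is
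strictly lower triangular. By \eqref{eq:gronwall}, $(\Id-\Lambda)^{-1}$ has
norm at most $C$ with respect to $\|\cdot\|_1$. Define
\[
 \Psi_m=F_m(\bar\theta)+\Lambda_m(\Id-\Lambda)^{-1}(F_i(\bar\theta))_{i<m}.
\]
Solving for $e$ gives
$e_m-(\nu_N-\gamma)[\Psi_m]=R_m+\Lambda_m(\Id-\Lambda)^{-1}R$, which proves
the third assertion.
\end{proof}

\subsection{Proof of the particle error bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:disc}, the series
$\sum_{N\in\cM}N^{1-2/q}\|\cE_N\|_{L^q(\Delta)}$ has finite expectation
over $a$. Let $\mathcal A$ be the set of $a$ for which it converges for all
integers $A\ge1$, $q\ge2$ and all rational $\tau\in[1,3/2)$. This set has
probability one. Assumption~\ref{ass:model} is preserved when $\tau$
increases, so we may take $\tau$ rational. For $a\in\mathcal A$,
monotonicity of $L^q$ norms gives
\begin{equation}\label{eq:good}
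 \|\cE_N\|_{L^q(\Delta)}\le C(a,K,\tau,\varepsilon,q)N^{-1+\varepsilon}
 \qquad\text{for all }q<\infty\text{ and }\varepsilon>0.
\end{equation}

Let $m\in\cM$. Proposition~\ref{prop:expansion}, \eqref{eq:good}, and
H\"older's inequality give \eqref{eq:strong}. Each $z^n$ has law $\gamma$,
so $\E[(\nu_N-\gamma)[\Psi_m]]=0$, and \eqref{eq:weak} follows. The measure
$\nu_N$ is the average of the measures $\nu_{N/2}$ with the shifts $\Delta$
and $\{\Delta+a/N\}$, both of which are uniformly distributed. The terms
$\cI_m$ and $\Psi_m$ therefore cancel in \eqref{eq:anti}, and only the
three quadratic remainders are left. This proves \eqref{eq:anti}.

Finally, fix $N$ and let $m\to\infty$. After the noise is subtracted, the
particle system is an ordinary differential equation that is Lipschitz in
the state and continuous in time. Its Euler scheme thus converges
uniformly, almost surely. The Euler scheme for \eqref{eq:mv} converges in
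every $L^q$. Fatou's lemma gives \eqref{eq:strong} and \eqref{eq:anti} for
$m=\infty$. The variables $U_{N,m}$ are uniformly integrable by
\eqref{eq:strong}, so \eqref{eq:weak} passes to the limit as well.
\end{proof}

\subsection{Proof of the bound for the sparse system}
\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\sigma\in(0,1)$ be a constant, depending only on $K,\tau$, that is
fixed below. Consider the event
\begin{equation}\label{eq:event}
 \sum_{k\ge0}\bigl(\cE_{N_k}^*+2^{k(1-\varepsilon)}\cE_{N_k}\bigr)\le\sigma.
\end{equation}
By Theorem~\ref{thm:disc} with $q=2/\varepsilon$, the sum has expectation
at most $CN_0^{-1/4}$. For large $N_0$, the event therefore has probability
at least $1-\delta$. We work on this event.

Put $e^{(L)}=\theta^{(L)}-\bar\theta$ and $e^{(L)}_m=S_{L,m}-\cI_m$. By
\eqref{eq:sparse},
\[
 e^{(L)}_i=(\nu^{(L)}-\gamma)[F_i(\bar\theta)]
 +\sum_{k=0}^L(\nu^{(k)}-\nu^{(k-1)})\bigl[F_i(\theta^{(L-k)})-F_i(\bar\theta)\bigr].
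\]
Write $\cD^{(k)}_{il}$ for the array $\cD_{il}$ of the lattice of size
$N_k$, with $\cD^{(-1)}_{il}=0$. Suppose that $|e^{(L')}_l|\le1$ for all
$l<i$ and all $L'$. Then all field entries on which $F_i$ depends lie in
$\cC$ and are bounded by $C$. Add and subtract $\gamma$ in each term of the
sum. Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:sparse-error}
 |e^{(L)}_i|\le C\Bigl(\cD^{(L)}_{im}+h\sum_{l<i}|e^{(L)}_l|
 +\sum_{k=0}^Lh\sum_{l<i}\bigl(\cD^{(k)}_{il}+\cD^{(k-1)}_{il}\bigr)|e^{(L-k)}_l|\Bigr),
\end{equation}
and the same bound holds at all earlier steps. By \eqref{eq:event}, the
first and last terms in the bracket add up to at most $3\sigma$. Hence
\eqref{eq:gronwall} gives $|e^{(L)}_i|\le C\sigma\le1$ if $\sigma$ is
small. By induction, \eqref{eq:sparse-error} holds for all $i\le m$ and all
$L$.

Put $x_L=2^{L(1-\varepsilon)}\|e^{(L)}\|_2$ and $\cE_{N_{-1}}=0$. From
\eqref{eq:sparse-error}, \eqref{eq:gronwall}, \eqref{eq:grid}, and the
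Cauchy--Schwarz inequality,
\[
 x_L\le C2^{L(1-\varepsilon)}\cE_{N_L}
 +C\sum_{k=0}^L2^{k(1-\varepsilon)}(\cE_{N_k}+\cE_{N_{k-1}})\,x_{L-k}
 \le C\sigma\Bigl(1+\max_{L'\le L}x_{L'}\Bigr).
\]
If $C\sigma\le1/2$, then $x_L\le1$ for all $L$. Inserting this in
\eqref{eq:sparse-error} with $i=m$ gives
$|e^{(L)}_m|\le C2^{-L(1-\varepsilon)}$.

It remains to count operations. For $0\le L'\le L$, the field
$\theta^{(L')}$ drives $N_{L-L'}$ particles. At each step, it is a linear
combination of at most $\sum_{k\le L'}N_k\le2N_{L'}$ values of $\varphi$,
with coefficients that sum to one. In the kernel model, one drift
evaluation thus needs at most $2N_{L'}$ values of $\kappa$. One time step
costs at most $C\sum_{L'}N_{L-L'}N_{L'}=C(L+1)2^LN_0^2$. Generating the
inputs costs at most $CN_Lm$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
For additive noise and Gevrey data, coupling the particles through a
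shifted lattice doubles both rates of propagation of chaos, up to an
arbitrarily small loss that cannot be removed. This establishes, in that
setting, the rates observed in \cite{BHTW}. The discrepancy that controls
these errors also gives a method of nearly linear cost in $1/\TOL$.

Several questions remain. The constants grow with the time horizon, and the
generating vector is random rather than explicit. The proof also uses
derivative bounds that are uniform in the driving path. Such bounds are
generally unavailable for multiplicative noise, which is not treated here.

\appendix
\section{Proofs of the Gevrey estimates}\label{app:gevrey}
\begin{proof}[Proof of Lemma~\ref{lem:gevrey}]
If $k_1+\cdots+k_n=k$ with all $k_j\ge1$, then $n!\prod_jk_j!\le k!$. The
Fa\`a di Bruno formula therefore gives
\begin{equation}\label{eq:faa}
 \frac{\|D^k(f\circ f_0)\|}{(k!)^\tau}\le\sum_{n=1}^k\frac{\|D^nf\|}{(n!)^\tau}
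 \sum_{k_1+\cdots+k_n=k}\ \prod_{j=1}^n\frac{\|D^{k_j}f_0\|}{(k_j!)^\tau}.
\end{equation}
In (i), the right side is at most
$HK_2^k\sum_n\binom{k-1}{n-1}K_1^n\le H((1+K_1)K_2)^k$.

For (ii), let $y_k$ be the norm of the $k$th derivative of
$\pi\mapsto(Y(\pi),\pi)$ at $\pi_*$, divided by $(k!)^\tau$. Then
$y_1\le2K_1K_2$. For $k\ge2$, differentiate $Y=\Gamma(Y,\pi)$ and move the
term $D_Y\Gamma\,D^kY$ to the left. As in \eqref{eq:faa},
\[
 y_k\le K_2\sum_{n=2}^kK_1^n\sum_{k_1+\cdots+k_n=k}\ \prod_jy_{k_j}.
\]
Put $x=(16K_1^3K_2^2)^{-1}$, $s_*=(4K_1^2K_2)^{-1}$, and
$s_k=\sum_{j\le k}y_jx^j$. Then $s_1\le s_*/2$. If $s_{k-1}\le s_*$, then
\[
 s_k\le y_1x+K_2\sum_{n\ge2}(K_1s_{k-1})^n\le s_*/2+2K_2K_1^2s_*^2=s_*.
\]
Hence $y_kx^k\le s_*\le1$ for every $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Put $K_1=4K_0$. Let $\B$ be the space of smooth $\theta:\R^d\to\R^{d'}$ for
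which the norm
\[
 |\theta|=\sup_{k\ge0}\sup_x\frac{\|D^k\theta(x)\|}{K_1^k(k!)^\tau}
\]
is finite. Since $(k+n)!\le2^{k+n}k!\,n!$, we have
$\|D_x^kD_y^n\kappa\|\le K_1^{k+n}(k!\,n!)^\tau$ for $n\ge1$. By Taylor's
formula in $y$, the map $\varphi:\R^d\to\B$ is smooth and $K_1$-Gevrey.

For $k\ge1$, the bound $\|D^k\theta(x)\|\le2K_0^k(k!)^\tau$ holds on
$\varphi(\R^d)$ and hence on its closed convex hull. Thus
$\|D^k\theta(x)\|\le2K_1^k(k!)^\tau$ for $\theta\in\cC$. The map
$(x,\theta)\mapsto\theta(x)$ is smooth and linear in $\theta$. On
$\R^d\times\cC$, its $k$th derivative has norm at most
\[
 \|D^k\theta(x)\|+kK_1^{k-1}((k-1)!)^\tau\le3K_1^k(k!)^\tau.
\]
So $(x,\theta)\mapsto(x,\kappa(x,0)+\theta(x))$ is $5K_1$-Gevrey there.
Compose it with $\beta$ and apply Lemma~\ref{lem:gevrey}(i).
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
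Let $\bar z_j=N^{-1}\sum_nz^n_j$. These variables are independent and
centered. Since $a_j$ is odd, each has the law of $f(V)$, where $V$ is
uniform on $(0,1)$ and
\[
 f(v)=\frac1N\sum_{n=0}^{N-1}\Phi^{-1}\Bigl(\frac{n+v}N\Bigr).
\]
The function $(\Phi^{-1})'$ is positive and decreases on $(0,1/2]$. Keeping
only the terms with $n\le N/2-2$, we get
\[
 f'(v)\ge\frac1N\sum_{n=0}^{N/2-2}\int_{(n+1)/N}^{(n+2)/N}(\Phi^{-1})'(x)\dd x
 =\frac{|\Phi^{-1}(1/N)|}N.
\]
With an independent copy $V'$ of $V$, it follows that
$\operatorname{Var}(\bar z_j)=\frac12\E(f(V)-f(V'))^2\ge v_N$.

In this model $\bar\theta=0$ and $\bar X^n=W(z^n)$. Let $\bar W$ be the
average of the paths $W(z^n)$. Then $X^n_i-\bar X^n_i=Y_i$ for every $n$,
where $Y_0=0$ and $Y_{i+1}=Y_i+h(Y_i+\bar W_{t_i})$. Hence $Y_m$ is a
linear combination of the $\bar z_j$ with nonnegative coefficients. The
coefficient of the endpoint variable $\bar W_1$ is at least
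$h\sum_{i<m}t_i\ge1/4$. For $m=\infty$, the same is true of the terminal
difference $\int_0^1e^{1-t}\bar W_t\dd t$. Thus $\E[Y_m^2]\ge v_N/16$.
For $g(x)=x$, we have $U_{N,m}=\bar W_1+Y_m$, whose variance is at least
$v_N$. For $g(x)=x^2$, the bias is $\E[2\bar W_1Y_m+Y_m^2]\ge v_N/2$.
\end{proof}

\section{Expansion of the Euler bias}\label{app:euler}
\begin{proof}[Proof of Proposition~\ref{prop:euler}]
We apply the arguments of \cite{TT} and \cite[Section~II.8]{HNW} to
functions of the law. All random vectors below have moments of every order,
and $V(Y)$ stands for $V(\operatorname{Law}(Y))$.

\textbf{Bounded families.}
Call a family of functions $V$ \emph{bounded} if there are numbers
$q_k\ge1$, $k\ge0$, with the following property. For each member $V$ and
all $Y,Y_1,\ldots,Y_k$ on a common probability space, the map
$\sigma\mapsto V(Y+\sum_j\sigma_jY_j)$ is smooth, and its mixed derivative
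at $0$ satisfies
\[
 |D^kV(Y)[Y_1,\ldots,Y_k]|\le q_k(1+\|Y\|_{L^{q_k}})^{q_k}\prod_j\|Y_j\|_{L^{q_k}}.
\]
Averages of members satisfy the same bounds, and so do pointwise limits, by
the Arzel\`a--Ascoli theorem. By Taylor's formula, the chain rule holds for
$V$ along families of random vectors that are smooth in every $L^q$. We
write $O(h^k)$ for $h^k$ times a member of a bounded family. The function
$V_*(Y)=\E[g(Y)]$ forms a bounded family. All bounds below depend only on
$K,\tau,R$ and the orders involved, because Assumption~\ref{ass:model}
bounds the moments of $X_0$ and $\Sigma W_1$ independently of $d$.

\textbf{The two evolutions.}
Let $B(Y)=b(Y,\E[\varphi(Y)])$. By H\"older's inequality,
\[
 \|B(Y)\|_{L^q}\le C(1+\|Y\|_{L^q}),\qquad
 \|D^kB(Y)[Y_1,\ldots,Y_k]\|_{L^q}\le C_k\prod_j\|Y_j\|_{L^{kq}}.
\]
With $W$ independent of $Y$, define
$T_hV(Y)=V(Y+hB(Y)+\sqrt h\,\Sigma W_1)$. Define $P_tV(Y)=V(X_t)$, where
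$X$ solves \eqref{eq:mv} with $X_0=Y$.

Consider the $k$th derivative of the Euler iterates with respect to their
initial value. By the Fa\`a di Bruno formula, one step multiplies its $L^q$
norm by at most $1+Ch$ and adds $h$ times products of norms of lower
derivatives. Induction on $k$ and \eqref{eq:gronwall} bound these
derivatives uniformly for $ih\le1$. Hence the $T_h^iV$ with $ih\le1$ form a
bounded family whenever $V$ ranges over one. Since the Euler scheme
converges in every $L^q$, the same is true of the $P_tV$ with $t\le1$.

The function $s\mapsto V(Y+s^2B(Y)+s\Sigma W_1)$ is smooth and even. For
$|s|\le1$, each of its $s$-derivatives ranges over a bounded family of
functions of $\operatorname{Law}(Y)$. Taylor's formula gives, for every $n$,
\begin{equation}\label{eq:T}
 T_hV=V+\sum_{k=1}^nh^kA_kV+O(h^{n+1}),
\end{equation}
with linear operators $A_k$ that preserve bounded families. Summing
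\eqref{eq:T} with $n=1$ over the steps and letting $h\to0$ gives
$P_tV=V+\int_0^tP_sA_1V\dd s$. Together with the semigroup property, this
yields $\partial_tP_tV=P_tA_1V=A_1P_tV$.

\textbf{The expansion.}
Call $V(t)$, $t\in[0,1]$, a \emph{smooth curve} if it is pointwise smooth
in $t$ and each of its time derivatives ranges over a bounded family.
Taylor's formula in $t$ shows that $A_k$ maps smooth curves to smooth
curves. If $f$ is a smooth curve, then $V(t)=\int_0^tP_sf(t-s)\dd s$
satisfies $V'(t)=P_tf(0)+\int_0^tP_sf'(t-s)\dd s$, so by induction it is a
smooth curve. From
$V(t+h)=P_hV(t)+\int_0^hP_sf(t+h-s)\dd s$, it also solves $V'=A_1V+f$.

We can thus define smooth curves by $V_0(t)=P_tV_*$ and, for $k\ge1$,
\[
 V_k'=A_1V_k+\sum_{j=2}^{k+1}\Bigl(A_j-\frac{\partial_t^j}{j!}\Bigr)V_{k+1-j},
 \qquad V_k(0)=0.
\]
Put $V^h=\sum_{k=0}^Rh^kV_k$. By \eqref{eq:T} and Taylor's formula, these
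equations cancel the coefficients of $h,\ldots,h^{R+1}$ in
$T_hV^h(t)-V^h(t+h)$. That difference is therefore $O(h^{R+2})$, and
\[
 T_h^mV_*-V^h(1)=\sum_{i<m}T_h^{m-1-i}\bigl(T_hV^h(t_i)-V^h(t_{i+1})\bigr)=O(h^{R+1}).
\]
Evaluate this at $X_0$. Since $T_h^mV_*(X_0)=\cI_m$ and $V_0(1)(X_0)=\cI$,
the proposition follows with $c_k=V_k(1)(X_0)$.
\end{proof}

\end{document}
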